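\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

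\numberwithin{equation}{section}

\title{\bf Bergman Instability over a Tower of Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\small We construct towers of normal coverings that are not Bergman stable. Let $E$ be any line bundle on a compact Riemann surface of genus $g$ with $g-1<\deg E<2g-2$. Some noncompact covering of the surface carries a tower of normal coverings, converging to the disc, on no level of which $E$ has a nonzero $L^2$ holomorphic section. As a consequence, Kazhdan's theorem is false in the form stated by Yau for arbitrary complex manifolds. Over a compact Riemann surface, we determine the line bundles whose Bergman kernels converge along all sequences of coverings with an infinite normal Benjamini--Schramm limit. They are exactly those of degree at most $0$ or at least $2g-2$.}
\end{abstract}

\section{Introduction}

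Let $M$ be a connected complex manifold with universal covering $\tilde M$ and fundamental group $\Ga$. A chain $\Ga=\Ga_0\supsetneq\Ga_1\supsetneq\cdots$ of normal subgroups of finite index with trivial intersection defines a \emph{tower of normal coverings} $M_j=\tilde M/\Ga_j$, with projections $p_j:\tilde M\to M_j$. Fix a volume form on $M$ and a Hermitian holomorphic line bundle $E\to M$, and lift them to all coverings without changing notation. We write $\Pi_{j,E}$ and $\tilde\Pi_E$ for the reproducing kernels of the spaces of $L^2$ holomorphic sections of $E$ over $M_j$ and $\tilde M$.

\begin{definition}\label{def:stable}
We call $\{(M_j,E)\}$ Bergman stable when $\Pi_{j,E}(p_j(z),p_j(w))$ tends to $\tilde\Pi_E(z,w)$ uniformly on compact sets.
\end{definition}

The subject goes back to Kazhdan \cite{Ka}, who considered $E=K_M$. Yau \cite[p.~139]{Ya} stated, as a result of Kazhdan, that the Bergman metrics of the $M_j$ converge to that of $\tilde M$ for every complex manifold $M$. As Chen and Fu \cite{CF} point out, no proof of this statement has appeared. The canonical bundle is known to be stable over compact Riemann surfaces \cite{Rh}, over all Riemann surfaces and all hyperconvex manifolds \cite{CF}, and over compact K\"ahler manifolds \cite{YY} (cf. \cite{Lu} \cite{BSW}). Ohsawa \cite{Oh} showed that normality of the coverings cannot be dropped.

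For other line bundles, Yuan and Zhu \cite{YZ} proved that $L^N$ is stable when $L$ is positive and $N$ is large (cf. also \cite{Do}). Their base manifold is either compact or complete with bounded geometry. Over a compact base they deduced that zeros of random sections equidistribute, and for a general $E$ they had to take stability as a hypothesis. To our knowledge, no unstable tower of normal coverings was known, for any line bundle.

\medskip

In this paper we show that stability can fail completely, already for positive line bundles on curves. From now on $S$ is a compact Riemann surface of genus $g\geq2$ and $E$ is a holomorphic line bundle on $S$. All coverings are connected and unramified, and carry metrics lifted from $S$. In particular they are complete, with bounded curvature and positive injectivity radius.

\begin{theorem}\label{thm:normal}
Suppose that $g-1<\deg E<2g-2$. Then there exist a noncompact covering $M\to S$ and a tower of normal coverings $\{M_j\}$ of $M$ such that
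$$\Pi_{j,E}\equiv0\quad\text{for all }j,\qquad\text{while}\qquad\tilde\Pi_E(z,z)\neq0\quad\text{for all }z\in\tilde M.$$
\end{theorem}

The range of degrees is sharp, except possibly for flat twists of $K_S$ (cf. Remark \ref{rmk:sharp}). One may take $E=L^N$ with $\deg L=3$ and $g=3N$, and then multiply by a projective space. Thus the lower bound on $N$ in \cite[\S6]{YZ} can neither be removed nor be made to depend only on the dimension.

A first consequence is a counterexample to the statement of Yau quoted above.

\begin{cor}\label{cor:Yau}
The Bergman kernel of the domain
$$\tilde Z=\{(z,w)\in\C^2:\ |z|<1,\ \ |w|^6(1-|z|^2)<1\}$$
is positive, and its Bergman metric is positive definite. It is the universal covering of a K\"ahler surface $Z$ with a tower of normal coverings $\{Z_j\}$, none of which carries a nonzero $L^2$ holomorphic $2$-form.
\end{cor}

A second consequence concerns a compact base. There, sufficiently positive line bundles are stable even along towers that are not normal (cf. \cite[\S4]{YZ}).

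\begin{cor}\label{cor:nonnormal}
Suppose that $g-1<\deg E<2g-2$. Then $\pi_1(S)$ has a decreasing chain of subgroups of finite index, with trivial intersection, along which the pull-back Bergman kernels of $E$ tend to zero locally uniformly.
\end{cor}

The coverings in Corollary \ref{cor:nonnormal} are only required to resemble their limit near a base point. It is natural to ask that they do so near most points, and Baik, Shokrieh and Wu \cite{BSW} suggest extending Kazhdan's theorem in this direction. For a finite covering $S'\to S$ and $\ga\in\pi_1(S)$, let $\fix(\ga,S')$ be the proportion of the lifts of $\ga$ to $S'$ that are closed. Let $B_{X,E}$ denote the norm of the Bergman kernel of $X$ on the diagonal.

\begin{definition}\label{def:BS}
Let $q_j:S_j\to S$ be coverings of finite degrees $I_j$, and let $\hat S\to S$ be the covering given by a normal subgroup $N\subset\pi_1(S)$. The sequence $\{S_j\}$ converges to $\hat S$ in the sense of Benjamini--Schramm if $\fix(\ga,S_j)\to1$ for $\ga\in N$ and $\fix(\ga,S_j)\to0$ for $\ga\notin N$. It is then called Bergman stable for $E$ if the averages
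$$\underline B_j(z)=I_j^{-1}\sum_{q_j(x)=z}B_{S_j,E}(x)$$
converge uniformly on $S$ to the function $\underline{\hat B}$ to which $B_{\hat S,E}$ descends.
\end{definition}

For a tower of normal coverings of $S$ this agrees with Definition \ref{def:stable}, since a Bergman kernel is determined by its diagonal. We obtain a complete classification.

\begin{theorem}\label{thm:class}
The following are equivalent:
\begin{enumerate}
\item[(a)] every sequence of finite coverings of $S$ converging to an infinite normal covering in the sense of Benjamini--Schramm is Bergman stable for $E$;
\item[(b)] $\deg E\leq0$ or $\deg E\geq2g-2$.
\end{enumerate}
When (b) fails, there is an unstable sequence whose limit has a virtually abelian deck group.
\end{theorem}

Thus the analogue of L\"uck's approximation theorem for such sequences fails on every curve of genus $g\geq 2$, for every line bundle with $0<\deg E<2g-2$. The reason is the following result. It says that a negligible change of a covering destroys almost all sections beyond those forced by Riemann--Roch. Put $\chi(E)=\deg E+1-g$ and $\chi^+(E)=\max\{\chi(E),0\}$.

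\begin{theorem}\label{thm:generic}
Let $\{S_j\}$ be any sequence of finite coverings of $S$ whose degrees tend to infinity. Then there are finite coverings $S_j'\to S_j$, of degrees $I_j'$ over $S$, such that $\fix(\ga,S_j')-\fix(\ga,S_j)\to0$ for every $\ga\in\pi_1(S)$ and
$$\lim_{j\to\infty}\frac{h^0(S_j',E)}{I_j'}=\chi^+(E).$$
\end{theorem}

Two ideas are involved. For Theorem \ref{thm:normal} we find a covering of $S$ on which $L^2$ sections of $E$ obey a Hartogs theorem: they cannot jump across a certain closed curve. The covering comes from Raynaud's construction \cite{Ra}. (That coverings of a curve inherit function theory from an ambient variety is familiar from \cite{La}.) For Theorem \ref{thm:generic} we twist by flat bundles supported on a sparse random set of loops. The Zariski closure of this small family in the Jacobian turns out to look, locally, like the whole Jacobian.

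Our unstable normal towers have a noncompact base, and our examples over a compact base are not normal. We have not been able to decide whether a tower of normal coverings of a compact K\"ahler manifold can be unstable for some line bundle. We also do not know whether Corollary \ref{cor:Yau} has a pseudoconvex counterpart.

\medskip

In \S2 we recall the facts we need on Bergman kernels and on curves in abelian varieties. Theorem \ref{thm:normal} and its corollaries are proved in \S3. In \S4 we study flat twists over a $\Z^3$-covering, and in \S5 we deduce Theorems \ref{thm:generic} and \ref{thm:class}.

\section{Preliminaries and Background}

We fix a conformal metric on $S$ and a Hermitian metric on $E$. Since $S$ is compact, the spaces of $L^2$ sections do not depend on these choices. Put $E^\dagger=K_S\otimes E^{-1}$, with the induced metric. The product of an $L^2$ holomorphic section of $E$ and one of $E^\dagger$ is an integrable holomorphic $1$-form. Unitary characters of a fundamental group are identified with flat Hermitian line bundles.

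\subsection{Bergman Kernels on Coverings}

For an open subset $U$ of a covering of $S$, let $A^2(U,E)$ be the space of $L^2$ holomorphic sections. Then
$$B_{U,E}(z)=\sup\{|s(z)|^2:\ s\in A^2(U,E),\ \|s\|\leq1\}.$$
The same formula defines $B_W$ for a closed subspace $W\subset A^2(U,E)$, and $B_{U,E}=B_W+B_{W^\perp}$. If $U$ is a finite covering, then $\int_UB_{U,E}=h^0(U,E)$. We use three standard facts, which remain true after twisting by flat bundles.

\begin{enumerate}
\item[(B1)] If $U\subset U'$, then $B_{U',E}\leq B_{U,E}$ on $U$. If $U_k$ increases to $U$, then $B_{U_k,E}$ decreases to $B_{U,E}$ locally uniformly.
\item[(B2)] There is a constant $C_0$, independent of the covering and of the flat twist, such that $|s(z)|^2+|\nabla s(z)|^2\leq C_0\int|s|^2$, the integral being over the unit ball about $z$. Here $s$ is a holomorphic section of $E$, $E^\dagger$ or $K_S$ on that ball. So on a covering, $L^2$ holomorphic sections tend to zero at infinity, and $B$ is bounded and Lipschitz, uniformly in the covering.
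\item[(B3)] Stokes' formula holds on a complete surface with compact boundary for a $1$-form $\theta$ such that $\theta$ and $d\theta$ are integrable. One sees this by using cut-off functions whose gradients tend to zero.
\end{enumerate}

For a normal covering $\hat S$ put $h^0_{(2)}(\hat S,E)=\int_S\underline{\hat B}$. Atiyah's index theorem \cite{At} states that
\begin{equation}\label{eq:Atiyah}
h^0_{(2)}(\hat S,E)-h^0_{(2)}(\hat S,E^\dagger)=\chi(E).
\end{equation}
The next lemma is Kazhdan's inequality (cf. \cite{Ka} \cite{CF}) in the setting of Definition \ref{def:BS}.

\begin{lem}\label{lem:Kazhdan}
If $\{S_j\}$ converges to $\hat S$ in the sense of Benjamini--Schramm, then
$$\limsup_{j\to\infty}I_j^{-1}h^0(S_j,E)\leq h^0_{(2)}(\hat S,E).$$
The sequence is Bergman stable if and only if $I_j^{-1}h^0(S_j,E)\to h^0_{(2)}(\hat S,E)$.
\end{lem}

\begin{proof}
Let $\hat z\in\hat S$ lie over $z\in S$, and let $U\ni\hat z$ be a relatively compact domain. Whether $U$ embeds in $S_j$ over $S$, with $\hat z$ going to a given $x\in q_j^{-1}(z)$, is guaranteed by the behaviour of the lifts of finitely many loops. So it does for a proportion of the points $x$ tending to $1$. By (B1) and (B2), $\limsup\underline B_j(z)\leq B_{U,E}(\hat z)$. Letting $U$ exhaust $\hat S$ gives $\limsup\underline B_j\leq\underline{\hat B}$, and integration gives the inequality. If the integrals converge to $\int_S\underline{\hat B}$, then $\underline B_j\to\underline{\hat B}$ in $L^1$, hence uniformly by (B2). The converse is clear.
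\end{proof}

\subsection{Curves in Abelian Varieties}

Up to a finite covering and a torsion twist, every positive line bundle on $S$ comes from an abelian variety. This is the construction behind the vector bundles of Raynaud \cite{Ra}.

\begin{lem}\label{lem:Raynaud}
Let $F$ be a line bundle of positive degree on $S$. There exist a $g$-dimensional abelian variety $A$, a smooth curve $C\subset A$ with $\pi_1(C)\to\pi_1(A)$ surjective, and a normal covering $C\to S$ of degree $g^{2g}$ whose deck transformations are translations of $A$, with the following property. For some ample, globally generated line bundle $H$ on $A$ and some $P\in\Pic^0(C)$,
$$H|_C=F\otimes P,\qquad P^g=\ocal_C.$$
\end{lem}

\begin{proof}
Embed $S$ in its Jacobian $A$, and let $C$ be its preimage under the multiplication $[g]:A\to A$. Since $\pi_1(S)\to\pi_1(A)$ is surjective, $C$ is connected and $\pi_1(C)\to\pi_1(A)$ is surjective.

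Let $e=\deg F$, let $\Theta$ be the theta divisor, and put $H_0=\ocal(eg\Theta)$. Then $H_0^g$ and $[g]^*\ocal(e\Theta)$ differ by an element of $\Pic^0(A)$. The bundles $\ocal(e\Theta)|_S$ and $F^g$ both have degree $eg$, so they differ by the restriction of an element of $\Pic^0(A)$. Hence $(H_0|_C\otimes F^{-1})^g=\beta^g|_C$ for some $\beta$ in the divisible group $\Pic^0(A)$. Take $H=H_0\otimes\beta^{-1}$. It is a translate of $H_0$, which is globally generated because $eg\geq2$.
\end{proof}

\section{An Unstable Tower of Normal Coverings}

The following extension theorem is the key to this section.

\begin{prop}\label{prop:Hartogs}
Suppose that $\deg E<2g-2$. There exist a noncompact covering $Y\to S$ and a nonseparating simple closed curve $c\subset Y$ with the following property. If $s\in A^2(Y\setminus c,E)$ can be continued holomorphically across $c$ from each of its two sides, then the two continuations agree. Thus $s$ extends to $Y$.
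\end{prop}

\begin{proof}
Apply Lemma \ref{lem:Raynaud} to $F=E^\dagger$. The preimage $Y_0$ of $C$ in the universal covering $\C^g$ of $A$ is a connected closed submanifold. For a suitable metric on $H$, the lift of $H$ to $\C^g$ has a holomorphic frame $\mathbf e$ with $|\mathbf e|=\exp(-Q)$, where $Q$ is a positive definite quadratic form. Since $Y_0$ is a union of lattice translates of a compact set, $f\mathbf e\in A^2(Y_0,H)$ for every polynomial $f$. Let $Y\to Y_0$ be the finite cyclic covering that trivializes the flat bundle $P$. Then
\begin{equation}\label{eq:Fock}
f\mathbf e\in A^2(Y,E^\dagger)\quad\text{for every polynomial }f\text{ on }\C^g.
\end{equation}

The surface $Y_0$ has one end, being a $\Z^{2g}$-covering of $C$, and it is not simply connected. So it is not planar, and it contains a torus with one hole. On the first homology $\Z^2$ of this torus the monodromy of $P$ has finite cyclic image, and therefore kills a primitive class. Let $U_0$ be a smoothly bounded annulus about a simple closed curve in that class. Identify $U_0$ conformally with $\{r<|\zeta|<1/r\}$, and let $c_0=\{|\zeta|=1\}$.

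Lift $U_0$ isomorphically to an annulus $U\subset Y$, and let $c$ be the lift of $c_0$. Some loop in $Y_0$ crosses $c_0$ exactly once. A power of it lifts to a loop in $Y$ that crosses $c$, always in the same direction. Hence $c$ is nonseparating.

The set $Y_0\setminus U_0$ is connected and noncompact. By the Runge theorem of Behnke and Stein (cf. \cite[\S25]{Fo}), $\ocal(Y_0)$ is dense in $\ocal(U_0)$. By Cartan's theorem B, every element of $\ocal(Y_0)$ extends to $\C^g$. So polynomials are dense in $\ocal(U_0)$. In view of (\ref{eq:Fock}), each section $\zeta^n\mathbf e$, $n\in\Z$, is a uniform limit on $c$ of elements of $A^2(Y,E^\dagger)$.

Now let $s_+$ and $s_-$ be the two continuations of $s$. For $s'\in A^2(Y,E^\dagger)$, the form $ss'$ is closed and integrable on $Y$ cut open along $c$. By (B3),
$$\int_c(s_+-s_-)\,s'=0.$$
By approximation this also holds for $s'=\zeta^n\mathbf e$. So all Laurent coefficients of the holomorphic form $(s_+-s_-)\mathbf e$ vanish, and $s_+=s_-$.
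\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $Y$ and $c$ be as in Proposition \ref{prop:Hartogs}. Let $M\to Y$ be the infinite cyclic covering defined by the intersection number with $c$. It is a chain of copies $Y^k$ of $Y\setminus c$, $k\in\Z$, in which $Y^k$ and $Y^{k+1}$ meet along a circle $c^k$. Let $R^k$ be the component of $M\setminus c^k$ containing $Y^{k+1}$.

\medskip

\textbf{Step 1}: $A^2(R^k,E)=0$ for every $k$.

Let $s\in A^2(R^k,E)$. For $i\geq k+2$, regard $s^i=s|_{Y^i}$ as a section over $Y\setminus c$. It can be continued across $c$ from both sides, so it extends to $Y$. The extensions of $s^i$ and $s^{i+1}$ agree near $c$, where both are given by the values of $s$ near $c^i$. Hence all the $s^i$ are equal. As $\sum_i\|s^i\|^2<\infty$, they vanish, and so does $s$.

\medskip

\textbf{Step 2}: Construction of the tower.

Let $\Ga=\pi_1(M)$, and let $N_k\subset\Ga$ be the normal subgroup generated by the loops in $R^k$. These subgroups decrease with $k$. By van Kampen's theorem, $\Ga/N_k=\pi_1(W_k)$, where $W_k$ is obtained from $M\setminus R^k$ by attaching a disc along $c^k$. Since $W_k$ is a noncompact surface, $\Ga/N_k$ is free, hence residually finite.

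Let $\ga\in\Ga\setminus\{1\}$, and choose $k$ so that $\ga$ is represented in $M\setminus R^k$. The circle $c^k$ divides $W_{k+1}$ into two noncompact parts, so it is essential in each. Therefore $\pi_1(M\setminus R^k)$ injects into $\pi_1(W_{k+1})$, and $\ga\notin N_{k+1}$. It follows that some normal subgroup $\Delta_\ga$ of finite index contains $N_{k+1}$ but not $\ga$.

Enumerate $\Ga\setminus\{1\}$ as $\ga_1,\ga_2,\dots$, put $\Ga_j=\Delta_{\ga_1}\cap\dots\cap\Delta_{\ga_j}$, and delete repetitions. This is a tower of normal subgroups with trivial intersection, and each $\Ga_j$ contains some $N_k$. So $M_j$ contains an isomorphic lift of $R^k$. By Step 1, every element of $A^2(M_j,E)$ vanishes on this lift, hence on $M_j$.

\medskip

\textbf{Step 3}: The universal covering.

We have $\tilde M=\D$. Use metrics of constant curvature on $S$ and $E$. Then $E$ has a holomorphic frame over $\D$ with squared norm
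\begin{equation}\label{eq:frame}
(1-|z|^2)^{\deg E/(g-1)},
\end{equation}
and the volume form is a multiple of $(1-|z|^2)^{-2}\,dx\,dy$. Since $\deg E>g-1$, this frame is square integrable. Hence $\tilde\Pi_E(z,z)\neq0$ for all $z$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Consider any tower of normal coverings of any covering of $S$. If $\deg E\leq g-1$, then $A^2(\D,E)=0$ by (\ref{eq:frame}), so the tower is stable by (B1). If $\deg E>2g-2$, then $E\otimes K_S^{-1}$ is positive. Stability then follows in the usual way, by cutting off a section and correcting it with H\"ormander's estimate (cf. \cite[\S6]{YZ}). For $E=K_S$, stability is the theorem of Chen and Fu \cite{CF}.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:Yau}]
Take $g=4$, and let $L=\ocal(p)$ for a point $p\in S$, with a metric of constant curvature. The bundle $E=K_S\otimes L^{-1}$ has degree $5$, so Theorem \ref{thm:normal} applies. Let $Z$ and $Z_j$ be the open unit disc bundles of $L$ over $M$ and $M_j$. Then $\{Z_j\}$ is a tower of normal coverings of $Z$. Since $L$ is trivial over the open Riemann surface $M$, the surface $Z$ is a domain in the Stein manifold $M\times\C$, and hence is K\"ahler.

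By (\ref{eq:frame}) applied to $L$, the universal covering of $Z$ is $\tilde Z$. The functions $1$, $z$ and $w$ are square integrable on $\tilde Z$, because $(1-|z|^2)^{-2/3}$ is integrable on $\D$. So the Bergman kernel of $\tilde Z$ is positive and its Bergman metric is positive definite.

Expand an $L^2$ holomorphic $2$-form on $Z_j$ in the fibre coordinate $w$ of a local frame $e_L$:
$$\sum_{k\geq1}f_k(z)\,w^{k-1}\,dw\wedge dz.$$
Then $s_k=f_k\,dz\otimes e_L^{-k}$ is a global holomorphic section of $K_S\otimes L^{-k}$ over $M_j$. The squared norm of the form is a constant multiple of $\sum_kk^{-1}\|s_k\|^2$. Multiplication by the $(k-1)$-th power of the canonical section of $\ocal(p)$, which is bounded, embeds $A^2(M_j,K_S\otimes L^{-k})$ in $A^2(M_j,E)=0$. Hence every $s_k$ vanishes.
\end{proof}

\begin{rmk}
If the top manifold need not be simply connected, as in \cite{CF}, it can be taken to be a bounded domain. Replace the disc bundle by the annulus bundle $\{\frac12<|v|<1\}$. Its pull-back to $\D$ becomes $\{1-|z|^2<|w|^6<64(1-|z|^2)\}$ after the substitution $w\mapsto1/w$. In the Laurent expansion along the fibres, the term $k=1$ vanishes on every level but not on the top manifold. So this tower is also unstable.
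\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:nonnormal}]
Let $D_j\subset\D$ be the closed hyperbolic ball of radius $j$ about $0$. Put $S_0=S$, and suppose that a finite covering $S_{j-1}$ of $S$ has been constructed, as a quotient of $\D$. The lift of $E$ to $S_{j-1}$ satisfies the hypothesis of Theorem \ref{thm:normal}. A high level of the resulting tower is a covering $X$ of $S_{j-1}$ in which $D_j$ embeds and for which $A^2(X,E)=0$. By (B1), there is a compact connected subsurface $K\subset X$ whose interior contains $D_j$ and has Bergman function less than $1/j$ on $D_j$.

By Scott's theorem \cite{Sc}, a compact connected subsurface of a covering of a closed surface embeds, over that surface, in a finite covering. So $K$ embeds in a finite covering $S_j$ of $S_{j-1}$. Then $D_j$ embeds in $S_j$, and $B_{S_j,E}<1/j$ on $D_j$. The subgroups $\pi_1(S_j)$ have the required properties.
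\end{proof}

\section{Flat Twists over a $\Z^3$-Covering}

In this section $D$ is a finite covering of $S$, and $X\to D$ is a normal covering with deck group $\La\cong\Z^3$. We need three properties of $X$.

\begin{enumerate}
\item[(T1)] $X$ has one end. So it is exhausted by \emph{admissible} domains $\Om$, that is, relatively compact smoothly bounded domains with connected complement. Every nonzero $c\in H_1(\Om,\R)$ has $\ga\cdot c\neq0$ for some loop $\ga$ in $X$. Indeed, by Lefschetz duality $c$ has nonzero intersection with a loop or a proper arc in $\bar\Om$, and an arc can be closed up outside $\Om$. In particular $H_1(\Om)\to H_1(X)$ is injective.

\item[(T2)] Since $\La$ is finitely presented, there are loops $\ga_1,\dots,\ga_p$ in $X$ such that attaching discs along all their translates gives a simply connected complex. Index these translates as $\ga_a$, $a\in\acal=\{1,\dots,p\}\times\La$. The complex is simply connected at infinity, because $\Z^3$ is (cf. \cite[Chapter 16]{Ge}). So every sufficiently distant loop in $X$ can be contracted without using a given finite set of discs. Consequently, a closed $1$-form whose periods vanish on all but finitely many $\ga_a$ is exact outside a compact set.

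\item[(T3)] $X$ is not parabolic, because its deck group is $\Z^3$ (cf. \cite{LS}).
\end{enumerate}

The following lemma is essentially a special case of a theorem of Kuramochi \cite{Ku}.

\begin{lem}\label{lem:periods}
An $L^2$ holomorphic $1$-form $\om$ on $X$ whose periods vanish on all but finitely many $\ga_a$ is zero.
\end{lem}

\begin{proof}
By (T2), $\om=df$ near $X\setminus\Om$ for some admissible $\Om$ and some holomorphic $f$. We first show that $f$ has a limit at infinity. For compact $K\subset X$, the numbers $\sup_{\la K}|\om|$, $\la\in\La$, are square summable by (B2). Fix $x_0\in X$ and put $\phi(\la)=f(\la x_0)$, with $\phi=0$ at the finitely many $\la$ where this is undefined. Then the discrete gradient of $\phi$ lies in $\ell^2(\Z^3)$.

The Fourier transforms of the three components of this gradient have the form $(e^{\sqrt{-1}\theta_i}-1)\psi(\theta)$, with one function $\psi$ such that $|\theta|\psi\in L^2$. As $|\theta|^{-1}$ is square integrable in dimension three, $\psi\in L^1$. So $\phi$ differs by a constant from the sequence of Fourier coefficients of $\psi$, which tends to zero. Subtracting this constant, we may assume that $f\to0$ at infinity.

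Let $\Om_k\supset\bar\Om$ be an admissible exhaustion. Let $u_k$ be harmonic on $\Om_k\setminus\bar\Om$, equal to $0$ on $\partial\Om$ and to $1$ on $\partial\Om_k$. By (T3), $u_k$ decreases to a positive function on $X\setminus\bar\Om$. Suppose that $f\not\equiv0$. Put $m=\sup\log|f|$ and $m_k=\max_{\partial\Om_k}\log|f|$, so that $m_k\to-\infty$. The maximum principle gives $\log|f|\leq m+(m_k-m)u_k$, and the right side tends to $-\infty$ pointwise. This is a contradiction.
\end{proof}

Let $\T=\Hom(H_1(X,\Z),U(1))$, a compact group, with its Haar probability measure $d\rho$. A normal family argument shows that $B_{\Om,E\otimes\rho}(x)$ is upper semicontinuous in $\rho\in\T$ and $x\in\Om$. By (B1), the same holds with $X$ in place of $\Om$. The next result is a generic vanishing theorem on $X$. As in the compact case \cite{GL}, it rests on the first order obstruction to deforming a section.

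\begin{prop}\label{prop:vanishing}
Either $A^2(X,E\otimes\rho)=0$ for almost every $\rho\in\T$, or $A^2(X,E^\dagger\otimes\rho)=0$ for almost every $\rho\in\T$.
\end{prop}

\begin{proof}
Write $A_\rho=A^2(X,E\otimes\rho)$, $A^\dagger_\rho=A^2(X,E^\dagger\otimes\rho^{-1})$ and $B_\rho=B_{X,E\otimes\rho}$. Fix $a\in\acal$, and let $\xi$ be a compactly supported real closed $1$-form Poincar\'e dual to $\ga_a$. Consider the closed subspace
$$W_\rho=\Big\{s\in A_\rho:\ \int_X\xi\wedge ss'=0\ \text{ for all }s'\in A^\dagger_\rho\Big\}.$$
We claim that $W_\rho=A_\rho$ for almost every $\rho$.

Let $\rho_t$ be obtained from $\rho$ by adding $\sqrt{-1}\,t\xi$ to the flat connection. For fixed $t$, the map $\rho\mapsto\rho_t$ is a translation of $\T$. An element of $A_{\rho_t}$ is an $L^2$ section $s_t$ of $E\otimes\rho$ with $\bar\partial s_t=-\sqrt{-1}\,t\,\xi^{0,1}s_t$. For $s'\in A_\rho^\dagger$ we get $d(s_ts')=-\sqrt{-1}\,t\,\xi\wedge s_ts'$. By (B3),
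\begin{equation}\label{eq:Petri}
\int_X\xi\wedge s_ts'=0\qquad\text{if }t\neq0.
\end{equation}
Let $t=1/k\to0$. By elliptic estimates, any sequence of unit vectors in the spaces $A_{\rho_{1/k}}$ has a subsequence converging locally uniformly to some $s\in A_\rho$ with $\|s\|\leq1$. Since $\xi$ has compact support, (\ref{eq:Petri}) shows that $s\in W_\rho$. Hence for every $x\in X$,
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}B_{\rho_{1/k}}(x)\leq B_{W_\rho}(x)\leq B_\rho(x).
\end{equation}
On the other hand $\int_\T B_{\rho_{1/k}}(x)\,d\rho=\int_\T B_\rho(x)\,d\rho$, and the integrands are uniformly bounded. By the reverse Fatou lemma, equality holds throughout (\ref{eq:limsup}) for almost every $\rho$. Letting $x$ run over a countable dense set, we find $W_\rho^\perp=0$ for almost every $\rho$. This proves the claim.

As $\acal$ is countable, for almost every $\rho$ all the products $ss'$ with $s\in A_\rho$ and $s'\in A_\rho^\dagger$ have zero period on every $\ga_a$. These forms are square integrable, since $s$ is bounded. By Lemma \ref{lem:periods} they vanish. So for almost every $\rho$, one of $A_\rho$ and $A_\rho^\dagger$ is zero.

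The sets $\{A_\rho=0\}$ and $\{A^\dagger_\rho=0\}$ are measurable and $\La$-invariant. Let $c\in H_1(X,\Z)$ be nonzero. By (T1) there is a loop $\ga$ with $\ga\cdot c\neq0$, while $\ga\cdot\la c=0$ for all but finitely many $\la$. So $c$ has an infinite orbit. Thus $\La$ acts ergodically on $\T$, and one of the two sets has full measure. Finally, $\rho\mapsto\rho^{-1}$ preserves the Haar measure.
\end{proof}

We now transfer this to finite coverings that differ very little from $X$.

\begin{prop}\label{prop:sparse}
Let $\ep>0$, and let $\lcal$ be a finite set of loops in $D$ that lift to loops in $X$. There is a covering $D'\to D$ of some finite degree $d$ such that
$$h^0(D',E)\leq\big(\max\{\chi(D,E),0\}+\ep\big)\,d,$$
and every loop in $\lcal$ has at least $(1-\ep)d$ closed lifts to $D'$.
\end{prop}

\begin{proof}
By Riemann--Roch, it suffices to arrange $h^0(D',E)\leq\ep d$ or $h^0(D',E^\dagger)\leq\ep d$. By Proposition \ref{prop:vanishing}, we may therefore assume that $A^2(X,E\otimes\rho)=0$ for almost every $\rho$, and aim for the first inequality.

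Write $D_n=X/n\La$. Each loop in $\lcal$ has $n^3$ closed lifts to $D_n$. The image of a given $\ga_a$ meets at most $C_1$ of them, where $C_1\geq1$ is independent of $n$ and $a$. We may assume $\ep<1$. Put
$$\delta=\frac{\ep}{3pC_1},\qquad\kappa=\frac{\ep}{2+3C_0\vol(D)}.$$

\medskip

\textbf{Step 1}: Choice of a window.

Let $\fcal\subset X$ be a bounded fundamental domain for $\La$. By (B1), (B2) and dominated convergence, there is an admissible $\Om\supset\bar\fcal$ with
\begin{equation}\label{eq:window}
\int_\T\int_\fcal B_{\Om,E\otimes\rho}\,dV\,d\rho<\kappa.
\end{equation}
Put $V=H_1(\Om,\R)$ and $\T_\Om=\Hom(H_1(\Om,\Z),U(1))$, a connected torus. By (T1) the restriction $\T\to\T_\Om$ is surjective. So (\ref{eq:window}) also holds for the Haar measure of $\T_\Om$.

\medskip

\textbf{Step 2}: Conjugate periods.

For large $n$ the domain $\Om$ embeds in $D_n$. For $c\in V$, let $\alpha_{n,c}$ be the real harmonic form on $D_n$ that is Poincar\'e dual to $c$. It is the harmonic projection of a fixed closed form supported in $\Om$, so its norm is bounded independently of $n$. Pass to a subsequence of $n$ along which the holomorphic forms $\alpha_{n,c}+\sqrt{-1}*\alpha_{n,c}$, lifted to $X$, converge locally uniformly for all $c\in V$. The limit $\om_c$ is an $L^2$ holomorphic form, depending linearly on $c$, and $\operatorname{Re}\int_\ga\om_c=\ga\cdot c$ for every loop $\ga$ in $X$. Define $\ell_a\in V^*$ by
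$$\ell_a(c)=\operatorname{Im}\int_{\ga_a}\om_c,\qquad a\in\acal.$$

Suppose that $\ell_a(c)=0$ for all but finitely many $a$. The same is true of $\ga_a\cdot c$, so $\om_c=0$ by Lemma \ref{lem:periods}, and $c=0$ by (T1). Thus the $\ell_a$ still span $V^*$ when finitely many of them are removed. Hence there are disjoint finite sets $\acal_1,\acal_2,\dots\subset\acal$, each indexing a basis of $V^*$.

Choose $m$ with $(1-\delta^{\dim V})^m<\kappa$. Now fix $n$ in the subsequence so large that two things hold. First, $\acal_1\cup\dots\cup\acal_m$ injects into $\acal^{(n)}=\{1,\dots,p\}\times\La/n\La$. Second, for each $i\leq m$,
\begin{equation}\label{eq:basis}
\text{the functionals }\ c\mapsto\int_{\ga_a}*\alpha_{n,c},\quad a\in\acal_i,\ \text{ form a basis of }V^*.
\end{equation}

\medskip

\textbf{Step 3}: A sparse set of loops.

Given $\Sigma\subset\acal^{(n)}$, call $\la\in\La/n\La$ \emph{good} if $\Sigma$ contains the translate $\la\acal_i$ for some $i\leq m$, and \emph{bad} otherwise. Choose $\Sigma$ at random, including each element independently with probability $\delta$. The expected size of $\Sigma$ is $\delta pn^3$, and the expected number of bad $\la$ is less than $\kappa n^3$. By Markov's inequality we can fix $\Sigma$ with
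\begin{equation}\label{eq:Sigma}
\#\Sigma\leq3\delta pn^3,\qquad\#\{\la\text{ bad}\}\leq3\kappa n^3.
\end{equation}

\medskip

\textbf{Step 4}: The Zariski closure.

Identify $\Pic^0(D_n)$ with $H^1(D_n,\R)/H^1(D_n,\Z)$. Its Lie algebra is the space of real harmonic forms, on which the complex structure is $\pm*$. For $a\in\Sigma$, let $\alpha_a$ be the harmonic form dual to the image of $\ga_a$. These forms have integral periods, so they span the Lie algebra of a closed real subtorus $T\subset\Pic^0(D_n)$. The Zariski closure $\bcal$ of $T$ is an abelian subvariety. Its Lie algebra therefore contains $*\alpha_a$ for all $a\in\Sigma$.

The $L^2$ inner product of harmonic forms is symmetric, which gives $\int_c*\alpha_a=\int_{\ga_a}*\alpha_{n,c}$. Let $\la$ be good, with $\la\acal_i\subset\Sigma$. Translating (\ref{eq:basis}) by $\la$, we see that the forms $*\alpha_a$, $a\in\la\acal_i$, restrict to a basis of $H^1(\la\Om,\R)$. So restriction to $\la\Om\cong\Om$ is a surjective homomorphism $\bcal\to\T_\Om$, and it takes Haar measure to Haar measure. By (B1) and Step 1,
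$$\int_\bcal\int_{\la\fcal}B_{D_n,E\otimes\rho}\,dV\,d\rho<\kappa.$$
For bad $\la$ the same integral is at most $C_0\vol(D)$, by (B2). Summing over $\la$ and using (\ref{eq:Sigma}), we obtain
\begin{equation}\label{eq:mu}
\mu:=\min_{\rho\in\bcal}h^0(D_n,E\otimes\rho)\leq\int_\bcal h^0(D_n,E\otimes\rho)\,d\rho\leq\big(1+3C_0\vol(D)\big)\kappa n^3.
\end{equation}

\medskip

\textbf{Step 5}: Conclusion.

The locus where $h^0(D_n,E\otimes\rho)>\mu$ is a proper Zariski closed subset of $\bcal$, so it does not contain $T$. It meets $T$ in a proper real analytic subset, which is closed and has measure zero. The groups $T[k]$ of $k$-torsion points equidistribute in $T$, and $h^0$ is bounded on $T$. Hence the average of $h^0(D_n,E\otimes\rho)$ over $T[k]$ tends to $\mu$.

Let $D'\to D_n$ be the abelian covering with character group $T[k]$. Its degree over $D$ is $d=n^3\,\#T[k]$. For large $k$, (\ref{eq:mu}) gives
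$$h^0(D',E)=\sum_{\rho\in T[k]}h^0(D_n,E\otimes\rho)\leq\big(2+3C_0\vol(D)\big)\kappa d=\ep d.$$

Every character in $T$ is trivial on a loop of $D_n$ that avoids the $\ga_a$ with $a\in\Sigma$. So all lifts of such a loop to $D'$ are closed. By (\ref{eq:Sigma}), at most $3\delta pC_1n^3=\ep n^3$ of the lifts to $D_n$ of a loop in $\lcal$ fail to avoid them. This completes the proof.
\end{proof}

\section{Benjamini--Schramm Convergent Coverings}

To apply Proposition \ref{prop:sparse} to an arbitrary finite covering, we need a $\Z^3$-covering of it that is trivial outside a small set. We obtain one from short independent cycles, found as in \cite{BPS}.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Give $S$ its standard cell structure, with one vertex, $2g$ edges and one face, and lift it to $S_j$. Let $I_j$ be the degree of $S_j\to S$. Delete from the $1$-skeleton of $S_j$ the edges dual to a spanning tree of the dual graph. The remaining graph $\mathcal G$ has a disc as its complement, so $H_1(\mathcal G)\cong H_1(S_j)$. It has $I_j$ vertices and $(2g-1)I_j+1\geq3I_j+1$ edges.

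A graph with $I$ vertices and at least $2I$ edges has a subgraph of minimal degree at least $3$, and hence a cycle of length at most $2\log_2I+2$. Find such a cycle in $\mathcal G$, delete one of its edges, and repeat twice. This gives three cycles that are independent in $H_1(S_j)$ and pass through $O(\log I_j)$ vertices in all. The saturation of the lattice spanned by their Poincar\'e duals defines a normal covering $X_j\to S_j$ with group $\Z^3$. Any loop disjoint from the three cycles lifts to a loop in $X_j$.

Represent each $\ga\in\pi_1(S)$ by an edge path of length $|\ga|$. At most $|\ga|+1$ of its lifts to $S_j$ pass through a given vertex. So only $O((|\ga|+1)\log I_j)$ of them meet the three cycles. Let $\lcal_j$ consist of the closed lifts that avoid the cycles, for all $\ga$ with $|\ga|\leq j$. Apply Proposition \ref{prop:sparse} to $X_j\to S_j$, with $\lcal=\lcal_j$ and $\ep=1/j$, and call the resulting covering $S_j'$. For fixed $\ga$ and $j\geq|\ga|$,
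$$\fix(\ga,S_j)\geq\fix(\ga,S_j')\geq\Big(1-\frac1j\Big)\Big(\fix(\ga,S_j)-O\Big(\frac{\log I_j}{I_j}\Big)\Big).$$
Since $\chi(S_j,E)=I_j\chi(E)$, Riemann--Roch and Proposition \ref{prop:sparse} give
$$\chi^+(E)\leq\frac{h^0(S_j',E)}{I_j'}\leq\chi^+(E)+\frac1j.$$
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Assume (b), and let $\{S_j\}$ converge to an infinite normal covering $\hat S$. A line bundle of degree at most $0$ on $S$ has a metric of nonpositive curvature, for which the norm of a holomorphic section is subharmonic. An $L^2$ holomorphic section over $\hat S$ tends to zero at infinity by (B2), so it vanishes by the maximum principle. This applies to $E$ or to $E^\dagger$. By (\ref{eq:Atiyah}), $h^0_{(2)}(\hat S,E)=\chi^+(E)$. As $h^0(S_j,E)\geq I_j\chi^+(E)$, Lemma \ref{lem:Kazhdan} gives (a).

\medskip

Now assume that $0<\deg E<2g-2$. One of $E$ and $E^\dagger$, which we call $F$, satisfies $0<\deg F\leq g-1$. Take $A$, $C$, $H$ and $P$ from Lemma \ref{lem:Raynaud}. Let $G^0\subset\Pic^0(C)$ be the image of $\Pic^0(A)$, a torus of positive dimension, and put
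$$G=\{\rho\in\Pic^0(C):\ \rho^g\in G^0\}.$$
Then $r=[G:G^0]$ is finite and $P\in G$. Translations act trivially on $\Pic^0(A)$, so the deck group of $C\to S$ preserves $G$.

Let $G_j\subset G$ consist of the elements of order dividing $g\cdot j!$, and let $S_j\to C$ be the abelian covering with character group $G_j$. The $S_j$ are nested normal coverings of $S$, of degrees $I_j=g^{2g}\,\#G_j$. They converge to a normal covering $\hat S$ whose deck group is infinite and virtually abelian.

If $\rho\in PG^0$, then $F\otimes\rho$ is the restriction to $C$ of $H\otimes\beta$ for some $\beta\in\Pic^0(A)$. The latter bundle is a translate of $H$, so it is globally generated, and $h^0(C,F\otimes\rho)\geq1$. Since $P\in G_j$,
$$h^0(S_j,F)=\sum_{\rho\in G_j}h^0(C,F\otimes\rho)\geq\#(G_j\cap G^0)\geq\frac{\#G_j}r=c\,I_j,\qquad c=\frac1{rg^{2g}}.$$
Whether $F=E$ or $F=E^\dagger$, Riemann--Roch gives $h^0(S_j,E)\geq(\chi^+(E)+c)I_j$. By Lemma \ref{lem:Kazhdan},
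$$h^0_{(2)}(\hat S,E)\geq\chi^+(E)+c.$$
Theorem \ref{thm:generic} provides a second sequence $\{S_j'\}$ converging to the same covering $\hat S$, with $h^0(S_j',E)/I_j'\to\chi^+(E)$. By Lemma \ref{lem:Kazhdan} again, $\{S_j'\}$ is not Bergman stable. So (a) fails.
\end{proof}

\begin{rmk}
The same argument treats each limit separately. Let $\hat S$ be an infinite normal covering that is a Benjamini--Schramm limit of finite coverings. By Theorem \ref{thm:generic} and Lemma \ref{lem:Kazhdan}, all sequences converging to $\hat S$ are Bergman stable for $E$ if and only if $h^0_{(2)}(\hat S,E)=\chi^+(E)$. By (\ref{eq:Atiyah}), this happens exactly when $A^2(\hat S,E)=0$ or $A^2(\hat S,E^\dagger)=0$. The disc satisfies this condition for every $E$, by (\ref{eq:frame}). So the base in Theorem \ref{thm:normal} cannot be a compact Riemann surface.
\end{rmk}

\begin{thebibliography}{BSW}

\bibitem[At]{At} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976), 43--72.

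\bibitem[BSW]{BSW} H. Baik, F. Shokrieh and C. Wu, \emph{Limits of canonical forms on towers of Riemann surfaces}, J. Reine Angew. Math. 764 (2020), 287--304.

\bibitem[BPS]{BPS} F. Balacheff, H. Parlier and S. Sabourau, \emph{Short loop decompositions of surfaces and the geometry of Jacobians}, Geom. Funct. Anal. 22 (2012), 37--73.

\bibitem[CF]{CF} B.-Y. Chen and S. Fu, \emph{Stability of the Bergman kernel on a tower of coverings}, J. Differential Geom. 104 (2016), 371--398.

\bibitem[Do]{Do} H. Donnelly, \emph{Elliptic operators and covers of Riemannian manifolds}, Math. Z. 223 (1996), 303--308.

\bibitem[Fo]{Fo} O. Forster, \emph{Lectures on Riemann Surfaces}, Grad. Texts in Math. 81, Springer, 1981.

\bibitem[Ge]{Ge} R. Geoghegan, \emph{Topological Methods in Group Theory}, Grad. Texts in Math. 243, Springer, 2008.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987), 389--407.

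\bibitem[Ka]{Ka} D. Kazhdan, \emph{On arithmetic varieties II}, Israel J. Math. 44 (1983), 139--159.

\bibitem[Ku]{Ku} Z. Kuramochi, \emph{On the behaviour of analytic functions on abstract Riemann surfaces}, Osaka Math. J. 7 (1955), 109--127.

\bibitem[La]{La} F. L\'arusson, \emph{Holomorphic functions of slow growth on nested covering spaces of compact manifolds}, arXiv:math/9808042.

\bibitem[Lu]{Lu} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem[LS]{LS} T. Lyons and D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. 19 (1984), 299--323.

\bibitem[Oh]{Oh} T. Ohsawa, \emph{A tower of Riemann surfaces whose Bergman kernels jump at the roof}, Publ. Res. Inst. Math. Sci. 46 (2010), 473--478.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.

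\bibitem[Rh]{Rh} J. A. Rhodes, \emph{Sequences of metrics on compact Riemann surfaces}, Duke Math. J. 72 (1993), 725--738.

\bibitem[Sc]{Sc} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) 17 (1978), 555--565; correction, 32 (1985), 217--220.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{Nonlinear analysis in geometry}, Enseign. Math. (2) 33 (1987), 109--158.

\bibitem[YY]{YY} S. Yoo and J. Yum, \emph{Limit of Bergman kernels on a tower of coverings of compact K\"ahler manifolds}, arXiv:2202.01638.

\bibitem[YZ]{YZ} Y. Yuan and J. Zhu, \emph{Holomorphic line bundles over a tower of coverings}, arXiv:1410.1957.

\end{thebibliography}

\end{document}
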